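# Twins in ordered matchings via the birthday problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudek, Grytczuk and Ruciński proved that the largest twins in a random ordered $r$-matching with $n$ edges have size $\Theta(n^{2/(r+1)})$ with high probability. We give a short, self-contained proof. The lower bound is a union bound over the birthday problem. It needs no concentration inequality, variance estimate or Poissonization, and its constant does not depend on $r$. Replacing the birthday problem by the pigeonhole principle shows that *every* ordered $r$-matching has twins of size $\Omega(n^{1/r})$. The best previous exponent was exponentially small in $r$.

## 1. Introduction

Fix $r\ge2$. An *ordered $r$-matching* of size $n$ is a family of $n$ disjoint $r$-element subsets, called edges, of a linearly ordered set. *Twins* of size $k$ are two disjoint order-isomorphic sub-matchings with $k$ edges each. Let $t(M)$ be the largest size of twins in $M$, and let $M_n$ be a uniformly random ordered $r$-matching of size $n$ on $\{1,\dots,rn\}$. All asymptotic notation refers to $n\to\infty$ with $r$ fixed.

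The main theorem of Dudek, Grytczuk and Ruciński [1, Theorem 1.1] says that $t(M_n)=\Theta(n^{2/(r+1)})$ with probability tending to 1. We prove it in the following explicit form.

**Theorem 1.** *For every fixed $r\ge 2$, with probability $1-\exp(-\Omega(n^{2/(r+1)}))$,*
$$\tfrac1{12}\,n^{2/(r+1)}\le t(M_n)\le 3\,n^{2/(r+1)}.$$

### Previous proofs

The upper bound is a routine first moment calculation, so the difficulty lies in the lower bound.

The only earlier proof for general $r$ that I know is the one in [1]. It cuts the vertex set into intervals and forms an auxiliary hypergraph, whose edges are the $r$-sets of intervals met by two common edges of $M_n$. It then finds a large matching in this hypergraph in four steps:

1. It bounds the expected number of hyperedges by a truncation argument.
2. It bounds the degree distribution, to show that many hyperedges are isolated in expectation.
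3. It applies Talagrand's inequality for random permutations to the matching number.
4. It compares the median with the mean.

The resulting constant is of order $r^{1-r}$. The case $r=2$ was proved earlier in [2], using the Azuma–Hoeffding inequality.

The shortest related argument I know is that of Bukh and Rudenko [3], which refines [4] and treats twins in random permutations. It passes to a Poisson process, exposes a random bipartite graph one vertex at a time, applies binomial concentration, and returns to the original model by a Poisson tail bound.

### What is new

We keep the intervals, but we never estimate the edge count or degrees of the auxiliary hypergraph, and we run no exposure process on it. If there are no large twins, then some half of the intervals contains no two edges that visit the same intervals. For a fixed half, this is a birthday problem with no shared birthday. That event is unlikely enough for a union bound over all halves, which replaces all four steps above.

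The same observation also gives a bound for arbitrary matchings.

**Theorem 2.** *Every ordered $r$-matching $M$ of size $n\ge2$ satisfies*
$$t(M)\ge \frac{\lfloor (n/2)^{1/r}\rfloor}{4r^2}.$$

To my knowledge, the best previous exponent was $\frac{3}{5(2^{r-1}-1)}$ [1, Theorem 1.2]. Theorem 2 improves it for every $r\ge3$. It also meets the challenge, posed in [1, Section 4], of making the exponent inverse polynomial in $r$. For $r=2$, the exponent $3/5$ from [2, 3] remains better.

### Borrowed ideas

Building isomorphic substructures from points in common cells of a grid is the idea used in [1–4], and earlier by Earnest, Godbole and Rudoy [5]. Generating a random matching from independent uniform points is standard; see [6] for $r=2$. So is the fact that the vertices missed by a maximal matching form an independent set. Lemma 4 below is a variant of the textbook birthday estimate, and the upper bound is the first moment argument of [1]. The contribution is the way these ideas are combined. No cited result is used in the proofs.

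## 2. Two lemmas

The *word* of a list of edges $(f_1,\dots,f_m)$ is obtained by reading their vertices from left to right and writing $i$ for each vertex of $f_i$. Thus twins of size $m$ amount to two disjoint lists of $m$ edges with the same word.

Suppose that the vertices of a matching $M$ are covered by disjoint intervals. The *type* of an edge is the multiset of the $r$ intervals containing its vertices. A type is *repeated* if at least two edges have it.

**Lemma 3.** *There is a set $U$ of at most $r\,t(M)$ intervals such that every repeated type contains an interval of $U$.*

*Proof.* Take a maximal family $T_1,\dots,T_m$ of repeated types, no two of which share an interval. Let $U$ be the set of intervals they use. Then $|U|\le rm$, and by maximality every repeated type meets $U$.

Choose distinct edges $f_i,g_i$ of type $T_i$. Each interval meets at most one $f_i$, so the word of $(f_1,\dots,f_m)$ is determined by $T_1,\dots,T_m$. The list $(g_1,\dots,g_m)$ therefore has the same word, and so $m\le t(M)$. ∎

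**Lemma 4 (birthday bound).** *Let $X_1,\dots,X_n$ be independent and identically distributed. Suppose that $K\ge n$ of their possible values are marked, and that each marked value has probability $p$. Then*
$$\mathbb P(\text{no marked value is repeated})\le \exp\Big(-\binom n2 (K-n)p^2\Big).$$

*Proof.* Call a list *good* if it repeats no marked value. Let $q_i$ be the probability that $X_1,\dots,X_i$ is good, so that $1=q_0=q_1\ge q_2\ge\cdots$.

Fix $1\le i<n$. For $1\le j\le i$, let $B_j$ be the event that

- the list $X_1,\dots,X_i$ with $X_j$ omitted is good, and
- $X_j=X_{i+1}$ is a marked value missing from that list.

At least $K-n$ marked values are missing from any such list, so by independence
$$\mathbb P(B_j)\ge q_{i-1}(K-n)p^2\ge q_i(K-n)p^2.$$

The events $B_1,\dots,B_i$ are disjoint, since on $B_j$ the only earlier term equal to $X_{i+1}$ is $X_j$. On each of them, the first $i$ terms form a good list and the first $i+1$ do not. Hence
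$$q_{i+1}\le q_i\big(1-i(K-n)p^2\big)\le q_i\,e^{-i(K-n)p^2}.$$
Applying this for $i=1,\dots,n-1$ proves the lemma. ∎

## 3. Proof of Theorem 1

Let each of $e_1,\dots,e_n$ consist of $r$ uniform points of $[0,1)$, with all $rn$ points independent. Almost surely the points are distinct, and all $(rn)!$ relative orders are equally likely. Each matching on $\{1,\dots,rn\}$ arises from exactly $n!\,(r!)^n$ of these orders. We may therefore take $M_n=\{e_1,\dots,e_n\}$.

**Lower bound.** Put
$$c_r=\frac{(r!)^{1/(r+1)}}{4r},\qquad k=\big\lceil c_r\,n^{2/(r+1)}\big\rceil,\qquad N=2rk,$$
so that $(2N)^{r+1}\sim r!\,n^2$. Cut $[0,1)$ into $N$ equal intervals. If $t(M_n)<k$, then the set $U$ of Lemma 3 has fewer than $N/2$ members. So there is a set $S$ of $N/2$ intervals such that
$$\text{no $r$-element subset of $S$ is a repeated type.}\tag{$*$}$$

Now fix any set $S$ of $N/2$ intervals and mark its $r$-element subsets. The types of $e_1,\dots,e_n$ are independent and identically distributed, so we use Lemma 4 with
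$$K=\binom{N/2}{r},\qquad p=\frac{r!}{N^r}.$$
Since $r\ge2$ and $K=\Theta(n^{2r/(r+1)})$, we have $n=o(K)$. Therefore
$$\binom n2(K-n)p^2\sim\frac{n^2}{2}\cdot\frac{r!}{(2N)^r}\sim N.$$
Thus $(*)$ has probability at most $e^{-(1-o(1))N}$. There are at most $2^N$ choices of $S$, so
$$\mathbb P\big(t(M_n)<k\big)\le 2^Ne^{-(1-o(1))N}=e^{-\Omega(N)}.$$

This proves the lower bound with constant $c_r$. The inequality $c_r>1/12$ is equivalent to $r!>(r/3)^{r+1}$. This holds for $r\le5$ by inspection, and then by induction, since $(1+1/r)^{r+1}<3$ for $r\ge5$.

**Upper bound.** Now put $k=\lceil 3n^{2/(r+1)}\rceil$. If $t(M_n)\ge k$, then two disjoint lists $(e_{i_1},\dots,e_{i_k})$ and $(e_{j_1},\dots,e_{j_k})$, with $i_1<\dots<i_k$, have the same word. There are at most $n^{2k}/k!$ choices of the indices.

For each choice, the two words are independent and uniform among the words in which each of $1,\dots,k$ occurs $r$ times. There are at least $(k!)^r$ such words, since any concatenation of $r$ permutations is one. Using $k!\ge(k/e)^k$, we get
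$$\mathbb P\big(t(M_n)\ge k\big)\le\frac{n^{2k}}{(k!)^{r+1}}\le\Big(n^2(e/k)^{r+1}\Big)^k\le(e/3)^{(r+1)k}.$$
This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Let $N=\lfloor(n/2)^{1/r}\rfloor$. Cut the $rn$ vertices into $N$ intervals, each with at most $\lceil rn/N\rceil\le 2rn/N$ vertices, and take $U$ from Lemma 3.

The edges that avoid all intervals of $U$ have distinct types, so there are at most $N^r\le n/2$ of them. Each of the other edges has a vertex in an interval of $U$, and the edges are disjoint. Hence
$$\frac n2\le |U|\cdot\frac{2rn}{N}\le \frac{2r^2n}{N}\,t(M),$$
which gives $t(M)\ge N/(4r^2)$. ∎

## 5. More than two copies

Let $t_s(M)$ be the largest $k$ such that $M$ contains $s$ pairwise disjoint order-isomorphic sub-matchings of size $k$. The following extension is stated without a written proof in [1, Section 4]. It needs no new idea.

**Theorem 5.** *Fix $r,s\ge2$ and put $d=r(s-1)+1$. With probability tending to 1, $t_s(M_n)=\Theta(n^{s/d})$.*

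*Proof.* Let "repeated" now mean "occurring at least $s$ times". Lemma 3 holds with $t_s$ in place of $t$, by choosing $s$ edges of each type $T_i$.

In the proof of Lemma 4, use one event $B_J$ for each $(s-1)$-element set $J\subseteq\{1,\dots,i\}$. It says that the terms indexed by $\{1,\dots,i\}\setminus J$ form a good list, and that the terms indexed by $J\cup\{i+1\}$ all equal one marked value missing from that list. These events are disjoint, and each has probability at least $q_i(K-n)p^s$. On each, the list first stops being good at term $i+1$. Since $\sum_{i<n}\binom{i}{s-1}=\binom ns$, we obtain
$$q_n\le\exp\Big(-\binom ns(K-n)p^s\Big).$$

Define $c>0$ by $(2rc)^d=(r!)^{s-1}/(2^rs!)$. Put $k=\lceil cn^{s/d}\rceil$ and $N=2rk$, and take $K$ and $p$ as in Section 3. Since $rs>d$, we again have $n=o(K)$, and
$$\binom ns(K-n)p^s\sim\frac{(r!)^{s-1}}{2^r s!}\cdot\frac{n^s}{N^{d-1}}\sim N.$$
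The same union bound gives $\mathbb P(t_s(M_n)<k)\le2^Ne^{-(1-o(1))N}$.

For the upper bound, put $k=\lceil3n^{s/d}\rceil$. There are at most $n^{sk}/k!$ choices of $s$ disjoint lists of $k$ indices with the first list increasing. Their words all agree with probability at most $(k!)^{-r(s-1)}$. Hence
$$\mathbb P\big(t_s(M_n)\ge k\big)\le \frac{n^{sk}}{(k!)^d}\le(e/3)^{dk}.\qquad\blacksquare$$
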